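\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\Coin}{\textsc{Coin}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title{Exact-size Sampling of Enriched Trees from a Boltzmann Sampler Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panagiotou, Ramzews and Stufler showed that uniform $\cR$-enriched trees with $n$ vertices can be generated in expected time $O(n)$. They assume exact real arithmetic, a subcriticality condition, access to certain constants and to the counting sequence of $\cR$, and a Boltzmann sampler for $\cR$. We show that the Boltzmann sampler suffices. One fixed multitape Turing machine with a fair coin, which is told nothing about $\cR$, turns it into an exact-size sampler with linear expected running time. This answers their question about discrete models of computation. We also replace subcriticality by a weaker tail condition that allows infinite variance, and we prove that this condition is optimal: whenever our machine is not linear, neither is any other algorithm that works for all Boltzmann samplers.
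\end{abstract}

\maketitle

\section{Introduction and Main Results}

A combinatorial class is a countable set of objects, each of which has a size, with finitely many objects of every size. An \emph{exact-size sampler} for the class receives an integer $n$ and returns a uniformly distributed object of size $n$. As the object has to be written down, the natural goal is an expected running time of $O(n)$.

The basic case is the Bienaym\'e--Galton--Watson tree conditioned to have $n$ vertices. Its outdegrees are, up to a rotation, $n$ independent variables conditioned to have sum $n-1$. If the offspring law has mean one and finite variance, then drawing $n$ variables until their sum is right takes time of order $n^{3/2}$. Devroye~\cite{Dev} reached linear time by carrying out the rejection on the multinomial vector of degree counts. This requires the offspring probabilities and arithmetic with real numbers.

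For more elaborate classes, the Boltzmann samplers of Duchon, Flajolet, Louchard and Schaeffer~\cite{DFLS} generate objects of a random size efficiently. Panagiotou, Ramzews and Stufler~\cite{PRS} combined them with Devroye's algorithm. They obtained linear-time exact-size samplers for \emph{enriched trees}, which encode subcritical graph classes, dissections, classes of permutations and other structures. Linear time is also known for context-free classes, by Sportiello~\cite{Spo} in the irreducible case and by Bodini and Durand~\cite{BD} in general, the latter with an asymptotically optimal number of random bits. Stufler~\cite{Stu} treated P\'olya trees, and Fusy and Pivoteau~\cite{FP} gave asymptotically uniform generators for composition schemes. These algorithms use explicit numerical information about the class. In~\cite[Sec.~1.1]{PRS} it is asked whether their results can be achieved on a word RAM or a Turing machine, and the authors note that this was open even in Devroye's setting. Special families of trees had been sampled with few random bits before, see for example~\cite{BBJ}.

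In this article we give a linear-time sampler for enriched trees that uses no numerical information at all and runs on a Turing machine. We also determine exactly when such a sampler can exist.

\subsection{Main result: linear time from a Boltzmann sampler}

Let $\cR$ be a labelled class with $r_k$ objects on the label set $[k]=\{1,\dots,k\}$. We assume that $\cR(x)=\sum_k r_kx^k/k!$ has radius of convergence $\rho_\cR>0$. An $\cR$-enriched tree is a rooted labelled tree in which the set of children of each vertex carries an $\cR$-object, its \emph{decoration}. Let $\mA_n$ be uniform among these trees with vertex set $[n]$. For $t>0$ with $\cR(t)<\infty$, a Boltzmann sampler $\Gamma\cR(t)$ returns the object $R$ with probability $t^{|R|}/(|R|!\,\cR(t))$.

Let $\tau$ be the value that the generating function of $\cR$-enriched trees takes at its radius of convergence. Let $\xi$ be the size of $\Gamma\cR(\tau)$, and put $p_k=\bP(\xi=k)$. The main theorem of~\cite{PRS}, Theorem~1.5 there, states that $\mA_n$ can be generated in expected time $O(n)$ on a RAM with real numbers if the class is \emph{tame}, which means the following.
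\begin{enumerate}[label=(\Alph*)]
\item $r_0>0$, and $r_k>0$ for some $k\ge2$.
\item $\tau<\rho_\cR$. This forces $\xi$ to have mean one and an exponential tail.
\item $\tau$ and $\cR(\tau)$ are known, and $p_k$ can be computed in $e^{o(k)}$ steps.
\item $\Gamma\cR(t)$ can be run in finite expected time for every $t<\rho_\cR$.
\end{enumerate}
Condition (A) only excludes trivial cases and is assumed throughout. We will drop (C), use a single parameter in (D), and weaken (B) by means of the following notion.

\begin{definition}\label{def:reg}
A random integer $\zeta\ge0$ with finite positive mean is \emph{regular} if
\[
 \limsup_{x\to\infty}\frac{x\,\bE[\zeta;\,\zeta>x]}{\bE[\zeta^2;\,\zeta\le x]}<\infty .
\]
\end{definition}

This is a form of the centred Feller condition from the theory of stochastic compactness. It holds if $\zeta$ has finite variance. It also holds in the domain of attraction of any stable law of index $\alpha\in(1,2]$, where the ratio tends to $(2-\alpha)/(\alpha-1)$, see~\cite[Sec.~XVII.5]{Fel}. It fails if $\bP(\zeta=k)\sim c/(k\log k)^2$.

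Our model of computation is the multitape Turing machine with a fair coin. The labels of $\mA_n$ occupy order $n\log n$ bits, but they are merely an independent uniform permutation. We therefore generate the rest of the tree, in the following form. A \emph{code} is a list $(R_1,\dots,R_n)$ of objects such that $\sum_{i\le j}(|R_i|-1)$ is non-negative for $j<n$ and equals $-1$ for $j=n$. It lists the decorations of a plane tree in depth-first order. On a word RAM with random words, the tree is built from its code and labelled in linear time.

\begin{theorem}\label{thm:main}
Suppose that $\xi$ has mean one and is regular, and that $\Gamma\cR(t)$ can be run in finite expected time for one parameter $t\ge\tau$. Then the code of $\mA_n$ can be generated exactly in $O(n)$ expected steps of a multitape Turing machine with a fair coin. Consequently, $\mA_n$ can be generated in expected time $O(n)$ on a word RAM.
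\end{theorem}

The Boltzmann sampler is used only as a subroutine. If it is available only on a RAM with real numbers, the conclusion holds in that model. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{PRS}.

In fact, the machine depends neither on $\cR$ nor on $t$. To state this, let an \emph{object} be any binary string together with a size, which is written in unary.

\begin{definition}
A \emph{source} $\Gamma$ is a subroutine whose calls return independent copies of a random object $\mR$. We require that its size $\zeta=|\mR|$ satisfies $\bP(\zeta=0)>0$ and $\bP(\zeta\ge2)>0$. The cost of a call is at least the length of its result and has finite mean, and the pairs (result, cost) are i.i.d. In particular $\mu:=\bE\zeta<\infty$.

Let $S_m$ be the sum of $m$ independent copies of $\zeta$. We call $n$ \emph{admissible} if $\bP(S_n=n-1)>0$. In that case $\mW_n$ denotes a list of $n$ independent copies of $\mR$ conditioned to be a code. A \emph{universal sampler} is an algorithm that sees only $n$ and the results of its calls, and that returns $\mW_n$ for every source and every admissible $n$.
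\end{definition}

For the source $\Gamma\cR(t)$, the list $\mW_n$ is the code of $\mA_n$, see Section~\ref{sec:codes}. General sources also cover weighted classes. From now on $n$ is admissible, and constants may depend on the source. The relevant measure of complexity turns out to be
\[
 \Lambda_n:=\max_{0\le k\le n-1}\frac{\bP(S_{n-1}=n-1-k)}{\bP(S_n=n-1)} .
\]

\begin{theorem}\label{thm:upper}
There is a universal sampler on a multitape Turing machine with a fair coin whose expected running time, including all calls to the source, is
\begin{enumerate}[label=(\roman*)]
\item $O(n)$ if $\mu>1$;
\item $O(n)$ if $\mu=1$ and $\zeta$ is regular;
\item $O(n\Lambda_n)$ if $\mu<1$ and $\zeta$ is regular.
\end{enumerate}
\end{theorem}

None of these bounds can be improved, and there are no further linear cases.

\begin{theorem}\label{thm:lower}
On every source, every universal sampler makes at least $n\Lambda_n$ calls in expectation. If it makes $O(n)$ calls in expectation, then $\mu>1$, or $\mu=1$ and $\zeta$ is regular.
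\end{theorem}

As long as the decorations come from Boltzmann samplers, knowing the class does not help either.

\begin{theorem}\label{thm:tailored}
Suppose that $r_k>0$ for all large $k$. Consider an exact sampler for $\mA_n$ that may use arbitrary information about $\cR$, but obtains the $n$ decorations from $n$ different calls to Boltzmann samplers for $\cR$, with freely chosen parameters. If its expected number of calls is $O(n)$, then $\xi$ has mean one and is regular.
\end{theorem}

Two limitations should be noted. The lower bounds say nothing about algorithms that build decorations from the inner structure of $\cR$. Also, for irregular $\zeta$ with $\mu\le1$ we show that linear time is impossible, but we do not determine the optimal order.

Our sampler draws the objects in batches of decreasing length. This is the probabilistic divide-and-conquer method of Arratia and DeSalvo~\cite{AD}, see also Bassino and Sportiello~\cite{BS}. There, a batch is accepted with probability proportional to a local probability $\bP(S_m=y)$, which has to be computed and scaled up to constant order. We simulate the acceptance without computing anything. The tool is a \emph{Bernoulli factory}, a procedure that makes a new coin from coins of unknown bias~\cite{KO,NP,Hub}; such procedures were brought to combinatorial sampling in~\cite{FPS}. The new step is to divide $\bP(S_m=y)$ by a collision probability that always dominates it, and to produce the numerator and the denominator recursively from the same kind of coin at a smaller scale.

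\subsection{Plan of the paper}
Section~\ref{sec:sampler} describes the sampler. Section~\ref{sec:prelim} collects facts about codes and proves local estimates for $S_m$. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:app} contains applications. The letters $c,C$ denote positive constants that may change between occurrences, and $f\asymp g$ means $cg\le f\le Cg$.

\section{The Sampler}\label{sec:sampler}

For $0<\theta\le1$, let $\Gamma_\theta$ be the source that calls $\Gamma$, keeps the result $R$ if $|R|$ independent coins of bias $\theta$ all show heads, and otherwise starts again. It returns $R$ with probability $\theta^{|R|}\bP(\mR=R)/\bE\theta^\zeta$. We write $\zeta_\theta$ for its size.

We only use dyadic $\theta$. A coin of bias $\theta$ then costs $O(1)$ expected steps, by comparing fair bits with the digits of $\theta$. Objects of size zero are always kept. Hence the expected cost of $\Gamma_\theta$, and with it $\bE\zeta_\theta$, is bounded uniformly in $\theta$.

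\begin{algo}[The universal sampler]\label{alg:main}\leavevmode
\begin{enumerate}
\item Choose $\theta$ with Algorithm~\ref{alg:tune}.
\item Run Algorithm~\ref{alg:attempt} with the source $\Gamma_\theta$. If it fails, go back to Step~1.
\item Rotate the resulting list so that it becomes a code, and return it.
\end{enumerate}
\end{algo}

We describe Step~2 for an arbitrary source. Let $S'_h$ be an independent copy of $S_h$, and define the collision probability
\[
 \kappa_m:=\bP(S_h=S_h')=\sum_z\bP(S_h=z)^2,\qquad h=\lfloor m/2\rfloor .
\]
Convolution with a probability measure does not increase the $\ell^2$-norm, so $\kappa_m$ is non-increasing, and $\kappa_0=\kappa_1=1$. The Cauchy--Schwarz inequality gives $\bP(S_{2h}=y)\le\kappa_{2h}$. Conditioning on one more summand covers odd $m$, so
\begin{equation}\label{eq:CS}
 \bP(S_m=y)\le\kappa_m\qquad\text{for all }m\ge0,\ y\in\mathbb Z.
\end{equation}
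We use the scales
\[
 n_0=n,\qquad n_{j+1}=\lfloor n_j/2^{j+1}\rfloor,\qquad\text{so that}\qquad n_j=\lfloor n\,2^{-j(j+1)/2}\rfloor .
\]
Let $J$ be the first index with $n_J=0$. The subroutine $\Coin(j,y)$ below will show heads with probability
\[
 f_j(y):=\frac{\bP(S_{n_j}=y)}{4\kappa_{n_j}} .
\]

\begin{algo}[One attempt to draw $n$ objects of total size $n-1$]\label{alg:attempt}
Start with an empty list and $y_0=n-1$. For $j=0,\dots,J-1$ do the following.
\begin{enumerate}
\item Draw a batch of $n_j-n_{j+1}$ objects, and let $s$ be its total size.
\item Flip $\Coin(j+1,y_j-s)$. On heads, append the batch to the list, set $y_{j+1}=y_j-s$, and move to the next $j$. On tails, fail if $j=0$, and go back to Step~1 if $j\ge1$.
\end{enumerate}
\end{algo}

\begin{algo}[$\Coin(j,y)$]\label{alg:coin}
If $j=J$, return heads with probability $1/4$ if $y=0$, and return tails otherwise. If $j<J$, put $h=\lfloor n_j/2\rfloor$, note that $h\ge n_{j+1}$, and apply Algorithm~\ref{alg:div} to the following two coins.
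\begin{itemize}
\item[$A$:] With probability $3/4$ return tails. Otherwise draw $n_j-n_{j+1}$ objects, of total size $s$, and return $\Coin(j+1,y-s)$.
\item[$B$:] Draw $h$ objects, of total size $s$, and $h-n_{j+1}$ further objects, of total size $s'$. Return $\Coin(j+1,s-s')$.
\end{itemize}
\end{algo}

The next procedure divides the biases of two coins. Factories for division are known, see Morina~\cite{Mor} and, with bit costs, \cite[Lem.~2.1]{ELS}. The random walk with intermittent thinning is due to Huber~\cite{Hub}. We include a short version to keep the cost analysis self-contained.

\begin{algo}[Division of a coin $A$ by a coin $B$]\label{alg:div}
Set $i=1$. For $k=1,2,\dots$ carry out the following \emph{stage}.
\begin{enumerate}
\item While $0<i<(k+1)^2$, perform a \emph{trial}. With probability $k/(2k+2)$ flip $A$, and decrease $i$ by one on heads. With probability $1/4$ flip $B$, and increase $i$ by one on heads. With the remaining probability do nothing.
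\item If $i=0$, return heads. Otherwise go on to the next stage with probability $(1-(k+1)^{-2})^{(k+1)^2}$, and return tails with the complementary probability.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:div}
Let $A$ and $B$ have biases $a$ and $b>0$, with $a\le b/4$. Then Algorithm~\ref{alg:div} returns heads with probability $a/b$. The expected numbers of flips and of other steps are both at most $K_0/b$, for an absolute constant $K_0\ge1$.
\end{lemma}

With $K=8K_0$, the cost of an attempt is controlled by
\[
 U_n:=\sum_{j=0}^{J-1}K^j\,n_j\,\frac{\kappa_{n_{j+1}}}{\kappa_n}.
\]

\begin{lemma}\label{lem:attempt}
Algorithm~\ref{alg:attempt} returns only lists of total size $n-1$. It returns each such list $(R_1,\dots,R_n)$ with probability $\prod_i\bP(\mR=R_i)/(4\kappa_{n_1})$. Its expected running time is at most $CU_n$, where $C$ depends only on an upper bound for the expected cost of a call.
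\end{lemma}

It remains to choose $\theta$. The choice affects only the running time. We aim for $\bE\zeta_\theta\approx1$ if $\mu>1$, and for $\theta=1$ otherwise.

\begin{algo}[Choice of $\theta$]\label{alg:tune}
Let $\ell=\lceil\log_2(n+1)\rceil$.
\begin{enumerate}
\item Call $\Gamma$ exactly $n$ times. For $k\le\ell^2$ let $N_k$ be the number of results of size $k$. Define the non-decreasing function
\[
 F_n(x)=\frac1n\sum_{k=0}^{\ell^2}N_k\,(k-1)\,x^k,\qquad 0\le x\le1 .
\]
\item If $F_n(1)\le1/\ell$, return $\theta=1$. Otherwise return the least positive multiple $\theta$ of $2^{-\ell}$ with $F_n(\theta)\ge0$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:tune}
Algorithm~\ref{alg:tune} runs in expected time $O(n)$. If $\mu\le1$, then $\bP(\theta\ne1)=O(n^{-2})$. If $\mu>1$, there are a compact interval $I\subset(0,1)$ and a constant $M$ such that $\bP(\theta\notin I)=O(n^{-2})$ and such that, for large $n$, with probability at least $1/2$ the output $\theta$ lies in $I$ and the mean of $\zeta_\theta$ is within $M/\sqrt n$ of $1$.
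\end{lemma}

\section{Preliminaries}\label{sec:prelim}

\subsection{Enriched trees and their codes}\label{sec:codes}

We use three standard facts from Janson's survey~\cite[Secs.~7 and~15]{Jan}.

First, the mean size $t\cR'(t)/\cR(t)$ of $\Gamma\cR(t)$ is strictly increasing in $t$. If it reaches $1$ for some $t\le\rho_\cR$, then it does so at $t=\tau$. Otherwise $\tau=\rho_\cR$ and $\bE\xi<1$. In both cases $\cR(\tau)<\infty$.

Second, by the \emph{cycle lemma}, exactly one of the $n$ rotations of a list of $n$ objects of total size $n-1$ is a code. It begins right after the first index $j$ that minimises $\sum_{i\le j}(|R_i|-1)$. Hence rotating $n$ independent copies of $\mR$, conditioned on total size $n-1$, yields $\mW_n$. A Turing machine finds the rotation in time linear in the length of the list, by keeping the height above the current minimum in a unary counter.

Third, let $H_k$ be the first $m$ with $S_m-m=-k$. Kemperman's formula states that
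\begin{equation}\label{eq:kemp}
 \bP(H_k=m)=\frac km\,\bP(S_m=m-k).
\end{equation}
If $\mu\le1$, then $H_k$ is almost surely finite and is a sum of $k$ independent copies of $H_1$. If $\mu<1$, then $\bE H_1<\infty$.

For the source $\Gamma\cR(t)$, the probability that $\mW_n$ equals a given code is proportional to $\prod_i1/|R_i|!$. Label the corresponding plane tree uniformly, transfer each decoration to the labels of the ordered children, and forget the order. An enriched tree arises in this way once for each ordering of its sets of children, that is, in $\prod_i|R_i|!$ ways. So the result is $\mA_n$, compare~\cite[Lem.~2.3]{PRS}.

\subsection{Regular variables}

Put
\[
 D(x)=\bE[\zeta\min(\zeta,x)],\qquad \psi(s)=s^2D(1/s)=\bE\min(s\zeta,s^2\zeta^2).
\]
The function $D$ is concave with right derivative $D'(x)=\bE[\zeta;\zeta>x]$, and $D(x)-xD'(x)=\bE[\zeta^2;\zeta\le x]$. Therefore $\zeta$ is regular if and only if for some $\eps\in(0,1)$
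\begin{equation}\label{eq:reg}
 xD'(x)\le(1-\eps)D(x)\qquad\text{for all large }x.
\end{equation}
In that case $D(x)/x^{1-\eps}$ is eventually non-increasing. Equivalently, $\psi(s)/s^{1+\eps}$ is non-decreasing near $0$.

\subsection{Local estimates}

Let $d$ be the greatest common divisor of the support of $\zeta$. We need estimates in two settings.
\begin{enumerate}[label=(\Roman*)]
\item The variable $\zeta$ is regular, $\psi$ is as above, and $\beta=1+\eps$.
\item The variable $\zeta$ is replaced by $\zeta_\theta$, with $\theta$ in a compact interval $I\subset(0,1)$. Here we set $\psi(s)=s^2$ and $\beta=2$. The quantities $S_m$, $\kappa_m$ and $\mu$ refer to $\zeta_\theta$, and constants are uniform in $\theta\in I$.
\end{enumerate}
In both settings $\psi$ is an increasing bijection of $(0,\infty)$. We define $b_m$ by $m\psi(1/b_m)=1$. The next lemma is close to the approximate local limit theorems of Griffin, Jain and Pruitt~\cite{GJP}. We prove it because we need uniformity in $\theta$ and centring at the mean.

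\begin{lemma}\label{lem:local}
The following hold in both settings.
\begin{enumerate}[label=(\alph*)]
\item $\kappa_m\asymp1/b_m$ for $m\ge1$.
\item $\kappa_m\le C\,(n/(m+1))^{1/\beta}\,\kappa_n$ for $n\ge1$ and $0\le m\le n$.
\item For every $M$ there is $c_M>0$ such that $\bP(S_m=y)\ge c_M/b_m$ for all large $m$ and all $y\in d\mathbb Z$ with $|y-m\mu|\le Mb_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi(\lambda s)\le\lambda\psi(s)$ for $\lambda\le1$. By the previous subsection, and after adjusting the constant on a compact range,
\begin{equation}\label{eq:scaling}
 \psi(s')\ge c\,(s'/s)^\beta\,\psi(s)\qquad\text{for }0<s\le s'\le\max(\pi,1/b_1).
\end{equation}
Let $\phi(s)=\bE e^{is(\zeta-\mu)}$. We claim that
\begin{equation}\label{eq:phi}
 |\phi(s)-1|\le C\psi(s)\qquad\text{and}\qquad|\phi(s)|\le e^{-c\psi(s)}\qquad\text{for }0<s\le\pi/d .
\end{equation}
The first bound follows from $|e^{iv}-1-iv|\le2\min(|v|,v^2)$. In setting (I) we also use $|\zeta-\mu|\le\max(\zeta,\mu)$ and $s^2\le C\psi(s)$. In setting (II) we use that the variances are bounded.

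For the second bound, let $\zeta'$ be an independent copy of $\zeta$. Then
\[
 1-|\phi(s)|^2=\bE[1-\cos(s(\zeta-\zeta'))]\ge\tfrac13\,\bP(\zeta=0)\,s^2\,\bE[\zeta^2;\zeta\le1/s].
\]
For small $s$ this is at least $c\psi(s)$. In setting (I) this follows from~\eqref{eq:reg}. In setting (II) it holds because each point of the support has probability bounded away from zero. On the remaining compact range, $|\phi|$ is less than $1$ and continuous, jointly with $\theta$. This proves~\eqref{eq:phi}.

For $m\ge2$ put $\chi_m(u)=\phi(u/b_m)^{\lfloor m/2\rfloor}$. For $|u|\le\pi b_m/d$, the bounds~\eqref{eq:scaling} and~\eqref{eq:phi} give
\begin{equation}\label{eq:chi}
 |\chi_m(u)|\le Ce^{-c|u|^\beta},\qquad\text{and}\qquad|\chi_m(u)-1|\le C|u|\quad\text{if }|u|\le1 .
\end{equation}
Fourier inversion yields
\[
 \kappa_m=\frac{d}{2\pi b_m}\int_{|u|\le\pi b_m/d}|\chi_m(u)|^2\,du ,
\]
and (a) follows from~\eqref{eq:chi}. Taking $s=1/b_n$ and $s'=1/b_m$ in~\eqref{eq:scaling} gives $b_n/b_m\le C(n/m)^{1/\beta}$ for $1\le m\le n$. Together with (a) and $\kappa_0=\kappa_1$, this proves (b).

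Suppose that (c) fails. Then along a sequence $m\to\infty$, with $y$ and possibly $\theta$ depending on $m$, we have $b_m\bP(S_m=y)\to0$ and $(y-m\mu)/b_m\to z\in\mathbb R$. By the second bound in~\eqref{eq:chi}, the laws with characteristic functions $\chi_m$ are tight. We may thus assume that $\chi_m$ converges pointwise to a characteristic function $\chi$, which satisfies $|\chi(u)|\le Ce^{-c|u|^\beta}$.

Since $\beta>1$, the density $g(x)=(2\pi)^{-1}\int e^{-iux}\chi(u)\,du$ extends to an entire function. Its zeros are therefore isolated, and so $(g*g)(z)>0$. By Fourier inversion and dominated convergence,
\[
 b_m\bP(S_m=y)=\frac d{2\pi}\int_{|u|\le\pi b_m/d}e^{-iu(y-m\mu)/b_m}\,\phi(u/b_m)^m\,du\;\longrightarrow\;d\,(g*g)(z)>0 .
\]
This is a contradiction.
\end{proof}

\section{Proofs}\label{sec:proofs}

We repeatedly use Wald's identity in the following form. Suppose that a subroutine is called repeatedly with fresh randomness, and that each decision to call it depends only on the past. Then the expected total cost is the expected number of calls times the expected cost of one call. The cost of a call may be correlated with its result.

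\subsection{The subroutines}

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Let $r=a/b$ and $\lambda_k=2k/(k+1)$, so that $\lambda_kr<1/2$. Stage $k$ starts at $i=k^2$. A trial decreases $i$ with probability $\lambda_ka/4$ and increases it with probability $b/4$, so its expected increment is at least $b/8$. By optional stopping, stage $k$ has at most $8(2k+1)/b$ trials in expectation, given that it is reached. It is reached with probability at most $e^{-(k-1)}$. The rational coins in a trial or at the end of the stage take an expected number of steps polynomial in $k$. Summing over $k$ gives the cost bounds and shows that the algorithm terminates almost surely.

Consider the quantity $(\lambda_kr)^i\in[0,1]$, with $0^0=1$, and set it to $0$ once tails is returned. A trial preserves its expectation, because the odds of a down step against an up step are $\lambda_kr$. Step~2 also preserves it, because $\lambda_k/\lambda_{k+1}=1-(k+1)^{-2}$ and $i=(k+1)^2$. We thus have a bounded martingale that starts at $r$ and ends at the indicator of heads.
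\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
We first show by downward induction that $\Coin(j,y)$ has bias $f_j(y)$. This is clear for $j=J$. If it holds for $j+1$, then the coins $A$ and $B$ of Algorithm~\ref{alg:coin} have biases
\begin{equation}\label{eq:ab}
 a=\frac{\bP(S_{n_j}=y)}{16\,\kappa_{n_{j+1}}},\qquad b=\frac{\bP(S_h=S_h')}{4\,\kappa_{n_{j+1}}}=\frac{\kappa_{n_j}}{4\,\kappa_{n_{j+1}}} .
\end{equation}
Thus $a/b=f_j(y)$, which is at most $1/4$ by~\eqref{eq:CS}. Lemma~\ref{lem:div} completes the induction.

Given $y_j$, a batch at level $j$ of Algorithm~\ref{alg:attempt} is accepted with probability
\[
 \pi_j(y_j):=\frac{\bP(S_{n_j}=y_j)}{4\kappa_{n_{j+1}}}.
\]
For $j\ge1$ this is positive, since the previous coin showed heads. The probability that levels $0,\dots,j-1$ produce a given list $(R_1,\dots,R_{n-n_j})$ is therefore the telescoping product
\begin{equation}\label{eq:tele}
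 \Bigl(\prod_{i}\bP(\mR=R_i)\Bigr)f_1(y_1)\prod_{l=1}^{j-1}\frac{f_{l+1}(y_{l+1})}{\pi_l(y_l)}
 =\Bigl(\prod_{i}\bP(\mR=R_i)\Bigr)\frac{\bP(S_{n_j}=y_j)}{4\kappa_{n_1}} .
\end{equation}
The case $j=J$ is the claim about the output.

We turn to the running time. The numbers $n_0,\dots,n_J$ are written once in unary on a separate tape, by repeated halving, and the head of this tape rests at the current $n_j$. All other counters are kept in unary on stacks. The argument $y$ of the current coin lies on top of one stack, together with its sign. A flip of $A$ lowers it by $s$, records $s$ on another stack, and restores it after the recursive call. A flip of $B$ pushes the new argument and removes it afterwards. Apart from the recursive call, a flip at level $j$ thus takes at most $Cn_j$ expected steps, whatever the value of $y$. The same holds for a batch at level $j$.

Let $t_j$ be the supremum over $y$ of the expected time of $\Coin(j,y)$. Then $t_J\le C$. Put $u_j=\kappa_{n_{j+1}}(Cn_j+t_{j+1})$ for $j<J$, with $C$ large enough. Lemma~\ref{lem:div} and~\eqref{eq:ab} give $\kappa_{n_j}t_j\le(K/2)u_j$. Hence $u_j\le Cn_j\kappa_{n_{j+1}}+(K/2)u_{j+1}$ for $j<J-1$, and so
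\begin{equation}\label{eq:uj}
 u_j\le C\sum_{i=j}^{J-1}(K/2)^{i-j}\,n_i\,\kappa_{n_{i+1}} .
\end{equation}
By~\eqref{eq:tele}, the expected number of batches drawn at a level $j\ge1$ is
\[
 \sum_{y:\,\pi_j(y)>0}\frac{\bP(S_{n-n_j}=n-1-y)\,\bP(S_{n_j}=y)}{4\kappa_{n_1}}\cdot\frac1{\pi_j(y)}\le\frac{\kappa_{n_{j+1}}}{\kappa_{n_1}}\le\frac{\kappa_{n_{j+1}}}{\kappa_n}.
\]
At level $0$ there is one batch, and $1\le\kappa_{n_1}/\kappa_n$. The expected time of the attempt is therefore at most $\sum_ju_j/\kappa_n$. By~\eqref{eq:uj} and $i+1\le2^i$, this is at most $CU_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tune}]
To find the $N_k$, we convert the sizes $\zeta_1,\dots,\zeta_n$ to binary and sort them. For $w=1,2,\dots$ we extract the entries with $w$ digits from the remaining list and radix sort them. An entry with $w$ digits takes part in $O(w)$ passes, at cost $O(w)$ each. The total cost is $O(\sum_i\log^2(\zeta_i+2))$, which is $O(n)$ in expectation. One more pass counts the runs. Step~2 is a binary search and takes time polynomial in $\ell$.

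The value $F_n(1)$ is an average of independent terms in $[-1,\ell^2-1]$. By Hoeffding's inequality it is within $1/\ell$ of its mean, except with probability at most $2e^{-2n/\ell^6}$. If $\mu\le1$, this mean is at most $\mu-1\le0$, which proves the claim in that case.

Let $\mu>1$. Then $\bE F_n(1)\to\mu-1$, so $\bP(F_n(1)\le1/\ell)=O(n^{-2})$. The function $F(x)=\bE[(\zeta-1)x^\zeta]$ is continuous and strictly increasing on $[0,1]$, with $F(0)<0<F(1)$. Let $\theta_*$ be its zero, and fix $\delta_0>0$ such that $I=[\theta_*-2\delta_0,\theta_*+2\delta_0]\subset(0,1)$.

Uniformly for $x\in I$, we have $F'(x)\asymp1$ and $\bE F_n(x)=F(x)+o(1/n)$, and the terms averaged in $F_n(x)$ are bounded by a constant. Let $n$ be large and $n^{-1/2}\le\delta\le\delta_0$. Hoeffding's inequality shows that $F_n(\theta_*-\delta)<0\le F_n(\theta_*+\delta)$, except with probability $2e^{-cn\delta^2}$. As $F_n$ is monotone and $2^{-\ell}\le\delta$, we get
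\[
 \bP(|\theta-\theta_*|>2\delta)\le2e^{-cn\delta^2}+O(n^{-2}).
\]
Apply this with $\delta=\delta_0$, and with $\delta$ a large multiple of $n^{-1/2}$. The mean of $\zeta_\theta$ equals $1+F(\theta)/\bE\theta^\zeta$, and the remaining claims follow.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call one execution of Steps~1 and~2 of Algorithm~\ref{alg:main} a \emph{round}. The rounds are independent and identically distributed. On lists of total size $n-1$, replacing $\Gamma$ by $\Gamma_\theta$ multiplies $\prod_i\bP(\mR=R_i)$ by the constant $\theta^{n-1}(\bE\theta^\zeta)^{-n}$. So by Lemma~\ref{lem:attempt}, for every $\theta$, a round succeeds with positive probability, and on success it returns $n$ independent copies of $\mR$ conditioned on total size $n-1$. By the cycle lemma, Algorithm~\ref{alg:main} is a universal sampler. Its expected time is at most a constant times the expected time of a round, divided by the success probability of a round.

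We bound $U_n$ in two ways. For any $\theta$, Markov's inequality shows that $S_{\lfloor n/2\rfloor}$ has mass at least $1/2$ on a set of at most $Cn$ integers. Hence $\kappa_n\ge c/n$, and uniformly in $\theta$
\begin{equation}\label{eq:crude}
 U_n\le Cn^2\sum_{j\ge0}K^j2^{-j(j+1)/2}=O(n^2).
\end{equation}
In particular, the expected time is finite for every admissible $n$, and we may assume that $n$ is large. In settings (I) and (II) we use Lemma~\ref{lem:local}(b) and $n_{j+1}+1>n2^{-(j+1)(j+2)/2}$. Since $\beta>1$, this gives
\begin{equation}\label{eq:fine}
 U_n\le Cn\sum_{j\ge0}K^j\,2^{-\frac{j(j+1)}2+\frac{(j+1)(j+2)}{2\beta}}=O(n).
\end{equation}

By Lemma~\ref{lem:tune}, the source $\Gamma_\theta$ is in setting (II) in case (i), and in setting (I) in cases (ii) and (iii), except with probability $O(n^{-2})$. By~\eqref{eq:crude} and~\eqref{eq:fine}, a round therefore takes expected time $O(n)$. In either setting the attempt succeeds with probability
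\begin{equation}\label{eq:success}
 \frac{\bP(S_n=n-1)}{4\kappa_{n_1}}\ge c\,b_n\,\bP(S_n=n-1),
\end{equation}
by Lemma~\ref{lem:local}(a,b). Admissibility implies $n-1\in d\mathbb Z$.

In case (i) we have $b_n=\sqrt n$. With probability at least $1/2$, the parameter $\theta$ lies in $I$ and the mean of $S_n$ under $\Gamma_\theta$ is within $(M+1)b_n$ of $n-1$. In case (ii) the mean of $S_n$ is $n$. In both cases Lemma~\ref{lem:local}(c) bounds~\eqref{eq:success} from below by a constant, so the expected time is $O(n)$.

In case (iii) the expected time is $O\bigl(n/(b_n\bP(S_n=n-1))\bigr)$. Apply Lemma~\ref{lem:local}(c) to $S_{n-1}$ and to the largest multiple of $d$ not exceeding $(n-1)\mu$. Together with~\eqref{eq:CS} and Lemma~\ref{lem:local}(a,b), this gives
\begin{equation}\label{eq:Lambda}
 \Lambda_n\asymp\frac1{b_n\,\bP(S_n=n-1)},
\end{equation}
which completes the proof.
\end{proof}

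\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A), the sampler $\Gamma\cR(t)$ is a source. If $t=\tau$, then $\zeta$ has the law of $\xi$. If $t>\tau$, then $\mu>\bE\xi=1$. So Theorem~\ref{thm:upper} generates $\mW_n$ in expected time $O(n)$, and $\mW_n$ is the code of $\mA_n$ by Section~\ref{sec:codes}.
\end{proof}

\subsection{The lower bounds}

Both lower bounds rest on the following converse to the local estimates.

\begin{lemma}\label{lem:converse}
Let $\mu\le1$. Suppose that there are constants $\Lambda\ge1$ and $k_0$ with
\begin{equation}\label{eq:bounded}
 \bP(S_{n-1}=n-1-k)\le\Lambda\,\bP(S_n=n-1)
\end{equation}
for all admissible $n$ and all $k\ge k_0$. Then $\mu=1$ and $\zeta$ is regular.
\end{lemma}

\begin{proof}
Every large multiple of $d$ is a sum of positive elements of the support, and $0$ is in the support. Hence all large $n\equiv1\pmod d$ are admissible. Let $k$ be a large multiple of $d$. The left side of~\eqref{eq:bounded} vanishes unless $n>k$ and $n\equiv1\pmod d$, so~\eqref{eq:bounded} holds for all $n$. By~\eqref{eq:kemp} we obtain $\bP(H_k=m)\le2\Lambda k\,\bP(H_1=m+1)$ for all $m\ge1$. Thus, for every non-decreasing function $G\ge0$,
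\begin{equation}\label{eq:test}
 \bE\,G(H_k)\le2\Lambda k\,\bE\,G(H_1).
\end{equation}
If $\mu<1$, the indicator of $[k,\infty)$ gives $1\le2\Lambda k\,\bP(H_1\ge k)$. The right side tends to $0$ because $\bE H_1<\infty$. Hence $\mu=1$.

We may assume that $\zeta$ has infinite variance, as it is regular otherwise. Let
\[
 \Psi(\lambda)=\log\bE e^{-\lambda(\zeta-1)},\qquad\lambda\ge0 .
\]
This function is convex and increases from $0$ to $\infty$. The martingale $e^{-\lambda(S_m-m)-m\Psi(\lambda)}$ is bounded up to time $H_k$, so optional stopping gives $\bE e^{-\Psi(\lambda)H_k}=e^{-k\lambda}$.

For small $\lambda>0$, choose a multiple $k$ of $d$ in $[1/\lambda,2/\lambda]$. Define $\lambda'$ by $\Psi(\lambda')=2\Psi(\lambda)$. By convexity $\lambda'\le2\lambda$. For $G(m)=(1-e^{-m\Psi(\lambda)})^2$ we have, using Jensen's inequality for the first estimate,
\[
 \bE\,G(H_k)\ge(1-e^{-k\lambda})^2>\tfrac13,\qquad
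 \bE\,G(H_1)=1-2e^{-\lambda}+e^{-\lambda'}\le2\lambda-\lambda'+2\lambda^2 .
\]
Now~\eqref{eq:test} yields $2\lambda-\lambda'+2\lambda^2\ge\lambda/(12\Lambda)$. With $\delta=1/(24\Lambda)$ it follows that $\lambda'\le(2-\delta)\lambda$ for small $\lambda$. In other words,
\begin{equation}\label{eq:doubling}
 \Psi((2-\delta)\lambda)\ge2\Psi(\lambda)\qquad\text{for all small }\lambda .
\end{equation}

Since $\mu=1$, we have $\Psi(\lambda)=\bE[e^{-\lambda\zeta}-1+\lambda\zeta]+O(\lambda^2)$. Moreover, $e^{-v}-1+v\asymp\min(v,v^2)$ for $v>0$, and $\lambda^2=o(\psi(\lambda))$ because the variance is infinite. Therefore $\Psi\asymp\psi$ near $0$.

Iterate~\eqref{eq:doubling} $j$ times and put $L=(2-\delta)^j$. Then $\psi(L\lambda)\ge c\,2^j\psi(\lambda)$ for small $\lambda$, with $c$ independent of $j$. Fix $j$ so large that $L>2$ and $c\,2^j\ge2L$. In terms of $x=1/\lambda$, this says that $D(x/L)\ge2D(x)/L$ for large $x$. By concavity,
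\[
 xD'(x)\le\frac{D(x)-D(x/L)}{1-1/L}\le\frac{L-2}{L-1}\,D(x).
\]
This is~\eqref{eq:reg}, so $\zeta$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $n$ and $0\le k\le n-1$, and let $N$ be the number of calls that the sampler makes on $\Gamma$. Let $0<\eta<1$. There are infinitely many objects of size $k$, so one of them, say $o$, has $\bP(\mR=o)\le\eta^2$. Let $\Gamma'$ be the source that calls $\Gamma$ and then, independently with probability $\eta$, replaces the result by $o$. We write $\bP'$ for probabilities under $\Gamma'$. The size $n$ remains admissible.

Run the sampler on both sources with the same randomness. The two runs agree unless one of the first $N$ results is replaced, which has probability at most $\eta\,\bE N$. Let $E$ be the event that the output contains $o$. Then $\bP'(E)\le\bP(E)+\eta\,\bE N$.

The sampler is exact on both sources, and $E$ is invariant under rotations. By the cycle lemma,
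\[
 \bP(E)\le\frac{n\eta^2}{\bP(S_n=n-1)},\qquad
 \bP'(E)\ge\frac{n\eta(1-\eta)^{n-1}\,\bP(S_{n-1}=n-1-k)}{\bP'(S_n=n-1)},
\]
where the second bound counts the lists with exactly one replaced entry. Divide by $\eta$ and let $\eta\to0$. As $\bP'(S_n=n-1)\to\bP(S_n=n-1)$, maximising over $k$ gives $\bE N\ge n\Lambda_n$.

If $\bE N=O(n)$, then $\Lambda_n$ is bounded. So either $\mu>1$, or Lemma~\ref{lem:converse} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tailored}]
If $\tau<\rho_\cR$, then $\xi$ has mean one and finite variance, and we are done. So let $\tau=\rho_\cR$, and let $S_m$ refer to $\zeta=\xi$. Every Boltzmann parameter satisfies $t\le\tau$. A call therefore returns an object of size $k$ with probability
\[
 \frac{r_kt^k}{k!\,\cR(t)}\le\frac{r_k\tau^k}{k!\,r_0}=\frac{p_k}{p_0}.
\]
If $N$ is the number of calls, the expected number of results of size $k$ is at most $(p_k/p_0)\,\bE N$. By the cycle lemma, the expected number of decorations of size $k$ in $\mA_n$ is
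\[
 n\,p_k\,\frac{\bP(S_{n-1}=n-1-k)}{\bP(S_n=n-1)} .
\]
For large $k$ we have $p_k>0$, so we may cancel this factor. Thus $\bE N=O(n)$ implies~\eqref{eq:bounded}. Since $\bE\xi\le1$, Lemma~\ref{lem:converse} applies.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Subcritical classes without real numbers}

Textbook Boltzmann samplers branch according to real numbers. Because Theorem~\ref{thm:main} accepts any parameter above $\tau$, we can avoid them.

\begin{corollary}
Suppose that $\tau<\rho_\cR$. Suppose also that a Turing machine with a fair coin can compute $r_k$, and generate a uniform $\cR$-object of size $k$, in $e^{o(k)}$ expected steps. Then the code of $\mA_n$ can be generated on such a machine in $O(n)$ expected steps.
\end{corollary}

\begin{proof}
Fix rational numbers $\tau<t<s<\rho_\cR$ and an integer $M\ge\sup_kr_ks^k/k!$. Draw $k$ with probability $(1-t/s)(t/s)^k$, and accept it with the rational probability $r_ks^k/(Mk!)$. Repeat until some $k$ is accepted, and return a uniform object of size $k$. This procedure is $\Gamma\cR(t)$. One repetition has expected cost $\sum_k(t/s)^ke^{o(k)}<\infty$, so Theorem~\ref{thm:main} applies.
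\end{proof}

The two algorithmic assumptions hold, with polynomial bounds, whenever the recursive method~\cite{FZV} applies to $\cR$. This is the case for the decorations of connected cactus and outerplanar graphs, whose decompositions are given in~\cite[Sec.~5.1]{PRS}. The passage from the enriched tree to the graph described there takes linear time. So these graphs can be sampled exactly in linear expected time on a word RAM.

\subsection{Conditioned Bienaym\'e--Galton--Watson trees}

Take a source that returns only a size. Theorem~\ref{thm:upper} then samples the conditioned Bienaym\'e--Galton--Watson tree in linear time on a Turing machine, for every regular offspring law of mean one that has a generator of finite expected cost. This includes the finite variance laws of~\cite{Dev}, and the probabilities need not be known.

An example with infinite variance is the law with generating function $x+(1-x)^\alpha/\alpha$, for rational $\alpha\in(1,2)$. Here $\bP(\zeta=0)=1/\alpha$, $\bP(\zeta=1)=0$, and $\bP(\zeta=k\mid\zeta\ge k)=\alpha/k$ for $k\ge2$. Successive rational coins therefore give a source of finite expected cost.

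We may also condition on the number of vertices with prescribed outdegrees. In~\cite[Sec.~5.2]{PRS} this requires exponential moments and computable probabilities. We use the same decomposition, see also Rizzolo~\cite{Riz}.

\begin{corollary}
Let $\zeta$ be the size of a source, with mean one and finite variance. Let $\Omega$ be a set of non-negative integers containing $0$, for which $k\in\Omega$ can be decided in $O(k+1)$ steps. Then the tree with offspring law $\zeta$, conditioned on having $n$ vertices with outdegree in $\Omega$, can be generated on a Turing machine in $O(n)$ expected steps.
\end{corollary}

\begin{proof}
Define a new source that draws $\zeta_1,\zeta_2,\dots$ up to the first index $T$ with $\zeta_T\in\Omega$. It returns the block $(\zeta_1,\dots,\zeta_T)$, to which we assign the size $1+\sum_{i\le T}(\zeta_i-1)$. This size is non-negative, because $\zeta_i\ge1$ for $i<T$, and it is zero with positive probability. By Wald's identities it has mean one and finite variance, and a call has finite expected cost.

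The depth-first list of outdegrees of a plane tree ends with $0$. It therefore splits uniquely into blocks, one for each vertex with outdegree in $\Omega$. Within a block, the partial sums of $\zeta_i-1$ can decrease only at the last entry. So $n$ blocks concatenate to the outdegree list of a tree exactly when they form a code. The probability of the tree is the product of the probabilities of its blocks. Now apply Theorem~\ref{thm:upper}(ii).
\end{proof}

\subsection{The condensation regime}

Finally, let $\mu<1$ and $\bP(\zeta=k)\sim ck^{-1-\alpha}$ with $\alpha>1$ and $\alpha\ne2$. Then $\zeta$ is regular and $b_n\asymp n^{1/\min(\alpha,2)}$. Moreover, $\bP(S_n=n-1)\asymp n^{-\alpha}$ by~\cite[Thm.~19.34]{Jan}. By~\eqref{eq:Lambda} and Theorems~\ref{thm:upper} and~\ref{thm:lower}, the optimal expected time of a universal sampler is
\[
 \Theta\bigl(n^{1+\alpha-1/\min(\alpha,2)}\bigr),
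\]
and Algorithm~\ref{alg:main} attains it. For $\alpha=3/2$, the exponent that is typical of planar maps and graphs, this is $\Theta(n^{11/6})$.

\end{document}
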